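\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Fat}{\mathcal{F}at}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\kt}{\widetilde{\kappa}}
\newcommand{\Tt}{\widetilde{T}}

\begin{document}

\title{Kontsevich cycles and the circle around a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Igusa and Kleber found a recursion, indexed by increasing trees, for the
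coefficients relating the Kontsevich cycles to the adjusted
Miller--Morita--Mumford classes. We give a short proof. Multiplication by a
Miller--Morita--Mumford class is an iterated connecting homomorphism, coming
from small circles around the vertices of a ribbon graph. On the Kontsevich
cycles this homomorphism is computed by two alternating sums of ones. The
resulting recursion becomes linear when a power series is inverted, so we also
obtain all the coefficients in closed form.
\end{abstract}

\maketitle

\section*{Introduction}

The rational cohomology of the mapping class groups of punctured surfaces
contains two families of classes indexed by partitions. One consists of the
dual Kontsevich cycles $[W_\lambda^*]$. The other consists of the monomials
$\kt_\lambda=\prod\kt_{\lambda_i}$ in the adjusted Miller--Morita--Mumford
(MMM) classes. Witten and Kontsevich \cite{K1} conjectured that the first can be
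expressed in terms of the second, and Arbarello and Cornalba \cite{AC} predicted
the formulas in low degrees. Igusa \cite{I1,I2} proved that there are relations
\begin{equation}\label{eq:ab}
 [W_\lambda^*]=\sum_\mu a_\lambda^\mu\,\kt_\mu,\qquad
 \kt_\lambda=\sum_\mu b_\lambda^\mu\,[W_\mu^*],
\end{equation}
showed that $a_n^n$ is equal to
\[
 a_n:=(-2)^{n+1}(2n+1)!!,
\]
and reduced all the coefficients to the numbers $b_\lambda^n$ by a sum of
products rule.

Igusa and Kleber \cite{IK} then determined these numbers. A tree on the
vertices $0,\dots,2k$ is \emph{increasing} if each $j\ge1$ has exactly one
smaller neighbor, its parent. Let $d_j(T)$ be the number of components of
$T-\{j\}$ having an even number of vertices. Put $N_j=n_0+\dots+n_j$ and
\[
 \Tt_k(n_0,\dots,n_{2k})=\sum_{T\text{ increasing}}\ \prod_{j=0}^{2k}n_j^{d_j(T)},
 \qquad Q_k=\frac{\Tt_k}{N_1N_2\cdots N_{2k-1}}.
\]
Their main result \cite[Theorems 5.5 and 8.4]{IK} is the following.

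\begin{mainthm}[Igusa--Kleber]\label{thm:A}
If $k\geq1$ and $\lambda$ is a partition of $n-k$, then
\[
 b_{\lambda,k}^n=\sum_{m_0+\dots+m_{2k}=n-k} b_\lambda^\mu\,
 \frac{(2m_0+1)\,Q_k(2m_0+3,2m_1+1,\dots,2m_{2k}+1)}
      {(2m_0+3)\,(-2)^{k+1}(2k-1)!!},
\]
where $m_i\geq0$ and $\mu$ is the partition formed by the nonzero $m_i$.
\end{mainthm}

Our aim is to prove this more simply, and to solve the recursion along the way.
Let $f_1,f_2,\dots$ be indeterminates. Write $f^\lambda=\prod f_{\lambda_i}$,
and let $\Sym(\lambda)$ be the product of the factorials of the multiplicities
of the parts of $\lambda$.

\begin{mainthm}\label{thm:B}
Define polynomials $\tau_1,\tau_2,\dots$ in the $f_i$ by
\begin{equation}\label{eq:tau}
 \exp\sum_{k\ge1}\tau_kz^k=1+\sum_{\lambda\ne\emptyset}(-1)^{r-1}\,
 \frac{(2n+r+1)!}{(2n+2)!}\;a_n\,\frac{f^\lambda}{\Sym(\lambda)}\,z^n,
\end{equation}
where $n$ is the sum and $r$ is the number of the parts of $\lambda$. Then
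\[
 \sum_\lambda f^\lambda\,[W_\lambda^*]=\exp\sum_{k\geq1}\tau_k\,\kt_k .
\]
\end{mainthm}

The proof in \cite{IK} evaluates the $k$th power of an Euler class on the
simplices of a dual cell. This leads to signed sums over shuffles and, already
for partitions with two parts, to a hypergeometric double sum. Mondello
\cite{M1} (see also \cite[\S5]{M2}) found the coefficients independently. He
shrinks holes in a compactified space of metric ribbon graphs, integrates
Kontsevich's forms over the fibers, and arrives at an explicit triangular
system. Thus the numbers in Theorem~\ref{thm:B} are not new, although we have
not seen this formula for them elsewhere.

Here we apply the Euler class one factor at a time. Each step involves the
collapse of a single edge, and the whole calculation is Lemma~\ref{lem:key}. We
start from the same two foundations as \cite{IK}: the comparison of graph
cohomology with the cohomology of the category of ribbon graphs, and Igusa's
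cocycle for $\kt_k$. Neither is a statement about Kontsevich cycles. The
existence of the relations \eqref{eq:ab}, the value of $a^n_n$ and the sum of
products rule are not assumed; they come out of the proof.

Several ingredients are borrowed. The series $\sum f^\lambda W_\lambda^*$ is
Kontsevich's partition function of a one-dimensional $A_\infty$ algebra
\cite{K2}. Cup products of such partition functions were studied by Amorim and
Tu \cite{AT}, and graph complexes with nonconstant coefficients by Lazarev and
Voronov \cite{LV}. Our operator $S$ is a Gysin map, modelled on Connes'
periodicity operator, and the two sums in Lemma~\ref{lem:key} are analogues of
the differentials $b'$ and $b$ of cyclic homology \cite{L}. The device of
attaching extra leaves to an increasing tree is taken from \cite[\S9]{IK}.

Section~1 fixes conventions and states the quoted results. Section~2 writes
multiplication by $\kt_k$ in terms of $S$, and Section~3 computes $S$. In
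Section~4 we deduce Theorem~\ref{thm:B}, and with it the formulas for
$[W_{j,k}^*]$ and $[W_{111}^*]$. Up to that point no trees or shuffles are
needed. Section~5 proves Theorem~\ref{thm:A} and the recursion of \cite{IK} for
$\Tt_k$. Section~6 identifies $Q_k$ with the average over shuffles by which it
was first defined. The sections are:
\begin{enumerate}
 \item[1] Preliminaries
 \item[2] The circle around a vertex
 \item[3] Recursion for the cup product
 \item[4] Closed formula
 \item[5] Increasing trees
 \item[6] Cyclic shuffles
\end{enumerate}

\section{Preliminaries}

Ribbon graphs are finite and connected, and every vertex $v$ has valence
$|v|\ge3$. The \emph{codimension} of a graph is $\sum_v(|v|-3)$. Isomorphisms and
collapses of non-loop edges generate a category $\Fat$, whose realization is
homotopy equivalent to the disjoint union of the classifying spaces of the
mapping class groups of punctured surfaces of negative Euler characteristic.

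Following \cite{CV}, an \emph{orientation} of a graph is a word listing its
vertices and half-edges, with the convention that the letters anticommute.
Collapsing an edge with halves $e',e''$ at $v',v''$ to a vertex $v$ sends the
orientation $v'v''e'e''X$ to $vX$. A \emph{word of the vertex} $v$ is
$(v\,h_1\cdots h_n)$, where $h_1,\dots,h_n$ are its half-edges in cyclic order.
Moving the starting point one step multiplies this word by $(-1)^{n-1}$. For
odd $n$ the word is therefore independent of the starting point, and it commutes
with all other words. If all valences are odd, the product of the words of the
vertices is the \emph{natural orientation}.

We need one sign rule. If $L,B,R$ are strings of half-edges and $B$ has even
length, then reordering the letters shows that the collapse sends
\begin{equation}\label{eq:sign}
 (v'\,L\,e'R)\,(v''e''B)\ \longmapsto\ (-1)^{i}\,(v\,LBR),
\end{equation}
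where $i=|L|+1$ is the position of $e'$ among the half-edges at $v'$.

Let $M$ be a covariant functor from $\Fat$ to rational vector spaces. The groups
$H^*(\Fat;M)=\Ext^*(\QQ,M)$ are computed by the usual \emph{simplicial
cochains}, with $\xi(\Gamma_0\to\dots\to\Gamma_d)\in M(\Gamma_d)$. A \emph{graph
cochain} of degree $d$ assigns to each oriented graph $\Gamma$ of codimension
$d$ an element $\xi(\Gamma)\in M(\Gamma)$, compatibly with isomorphisms and
changing sign with the orientation. Its coboundary is
\[
 \delta\xi(\Gamma)=\sum_{\pi\colon\Gamma'\to\Gamma}\pi_*\,\xi(\Gamma').
\]
The sum runs over the \emph{expansions} of $\Gamma$, that is, the ways to split
one vertex into two joined by a new edge. Each $\Gamma'$ is oriented so that
the collapse $\pi$ induces the orientation of $\Gamma$.

The first result we quote is the acyclicity of the ``forest carrier''. Let
$K_d(\Gamma)$ be spanned by the isomorphism classes of morphisms
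$\Gamma'\to\Gamma$ with $\Gamma'$ oriented of codimension $d$, where reversing
the orientation changes the sign. The boundary is the sum over the expansions of
$\Gamma'$, and the augmentation is $1$ on naturally oriented trivalent graphs.

\begin{thm}[{\cite[\S\S1.5, 2.5]{I2}}, after \cite{CV}]\label{thm:assoc}
The complex $K_*(\Gamma)$, which is the cellular chain complex of a product of
Stasheff associahedra, is a resolution of $\QQ$.
\end{thm}

By Yoneda's lemma, a natural transformation $K_d\to M$ is the same as a graph
cochain of degree $d$. Graph cochains are an exact functor of $M$, because
automorphism groups of graphs are finite. So $K_*$ is a projective resolution of
the constant functor. It follows that \emph{graph cochains also compute
$H^*(\Fat;M)$, with the same coefficient maps and connecting homomorphisms}. For
$M=\QQ$ this is the identification used in \cite{I2,IK}, where the comparison
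map is defined by the carrier $K_*$.

The \emph{dual Kontsevich cycle} $W_\lambda^*$ is the graph cochain equal to $1$
on the naturally oriented graphs whose non-trivalent vertices have valences
$2\lambda_1+3,\dots,2\lambda_r+3$, and to $0$ on graphs with other valences. Put
$f_0=1$. Give a vertex $v$ the \emph{weight} $f(v)=f_m$ if $|v|=2m+3$, and
$f(v)=0$ if $|v|$ is even. Then
\[
 Z:=\sum_\lambda f^\lambda W_\lambda^*
\]
takes the value $\prod_vf(v)$ on a naturally oriented graph. From now on
cochains may have coefficients in $\QQ[f]=\QQ[f_1,f_2,\dots]$ and components in
all degrees. Equations between them are read one degree at a time.

The second result we quote describes the adjusted MMM classes. An \emph{angle}
at $v$ is a gap between consecutive half-edges. If a morphism sends $v'$ to $v$,
it embeds the cyclically ordered set of angles at $v'$ in that at $v$. Given
$\Gamma_0\to\Gamma_1\to\cdots$ and a vertex $v_0$ of $\Gamma_0$, write $v_i$ for
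its image in $\Gamma_i$. Choose an angle $p_i$ at each $v_i$, uniformly and
independently, and let $\EE$ denote expectation. Put
\[
 c(v_0\to v_1\to v_2)=-\tfrac12\,\EE\,\sgn(p_0,p_1,p_2).
\]
Here $\sgn$ is $1$, $-1$ or $0$ according as the images of the three angles at
$v_2$ are in cyclic order, in reverse cyclic order, or not distinct. This is
Igusa's cocycle for the Euler class on the category of cyclically ordered sets.
Let $c^k$ be its $k$th cup power.

\begin{thm}[{\cite[\S\S1--3, 5]{I1}}]\label{thm:igusa}
The class $\kt_k\in H^{2k}(\Fat;\QQ)$ is represented by
\[
 (\Gamma_0\to\dots\to\Gamma_{2k})\ \longmapsto\
 \sum_{v_0}\Bigl(1-\frac{|v_0|}2\Bigr)\,c^k(v_0\to\dots\to v_{2k}).
\]
\end{thm}

In \cite{I1} a cocycle cohomologous to $c^k$ is used in place of $c^k$. This
makes no difference: $|v|-2$ is additive under collapses, so the weighted sum
over $v_0$ commutes with the coboundary. Finally, the $\kt_k$ with $k\ge1$ are
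algebraically independent when all genera are taken together \cite{Mi}. This
serves only to make the coefficients in \eqref{eq:ab} unique.

\section{The circle around a vertex}

Let $\cV(\Gamma)$, $\cA(\Gamma)$ and $\cH(\Gamma)$ be the vector spaces spanned
by the vertices, the angles and the half-edges of $\Gamma$. Draw a small circle
around each vertex, with a $0$-cell in each angle and a $1$-cell crossing each
half-edge. The cellular chains of these circles give an exact sequence
\begin{equation}\label{eq:circle}
 0\to\cV\xrightarrow{\ \nu\ }\cH\xrightarrow{\ \partial\ }\cA
 \xrightarrow{\ \varepsilon\ }\cV\to0 .
\end{equation}
Explicitly, $\nu(v)$ is the sum of the half-edges at $v$, $\partial h$ is the
angle after $h$ minus the angle before $h$, and $\varepsilon$ sends an angle to
its vertex.

For angles $p,q$ at the same vertex, let $[p,q]$ be the sum of the half-edges
passed in going from $p$ to $q$ in the cyclic order, with $[p,p]=0$. We let
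morphisms act on $\cH$ by sending $[p,q]$ to the corresponding sum for the
images of $p$ and $q$. Then \eqref{eq:circle} is a sequence of functors on
$\Fat$. In the collapse \eqref{eq:sign}, the half-edges in $L$ and $R$ go to
themselves, and $e'$ goes to the sum of the half-edges in $B$.

Let $S\colon H^d(\Fat;\cV)\to H^{d+2}(\Fat;\cV)$ be the composite of the two
connecting homomorphisms of \eqref{eq:circle}. Thus $S[\xi]=[\xi']$ whenever
there are cochains $\alpha,\beta$ with
\begin{equation}\label{eq:zigzag}
 \xi=\varepsilon\alpha,\qquad \delta\alpha=\partial\beta,\qquad
 \delta\beta=\nu\xi' .
\end{equation}
We may use either simplicial cochains or graph cochains here. There are also
natural maps
\[
 \iota\colon\QQ\to\cV,\quad 1\mapsto\sum_v\Bigl(1-\frac{|v|}2\Bigr)v,
 \qquad\qquad \sigma\colon\cV\to\QQ,\quad v\mapsto1 .
\]

\begin{lem}\label{lem:gysin}
If $\zeta\in H^*(\Fat;\QQ)$ has even degree, then
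$\kt_k\cup\zeta=\sigma S^k\iota\,\zeta$.
\end{lem}

\begin{proof}
We use simplicial cochains. With the random angles $p_i$ as above, put
\[
 \alpha(v_0)=\EE\,p_0,\qquad
 \beta(v_0\to v_1)=\tfrac12\,\EE\bigl([p_0,p_1]-[p_1,p_0]\bigr).
\]
Then $\varepsilon\alpha(v_0)=v_0$ and
$\delta\alpha=\EE(p_1-p_0)=\partial\beta$. Moreover
\[
 \delta\beta=\tfrac12\,\EE\Bigl(\bigl([p_0,p_1]+[p_1,p_2]+[p_2,p_0]\bigr)
 -\bigl([p_1,p_0]+[p_2,p_1]+[p_0,p_2]\bigr)\Bigr).
\]
If $p_0,p_1,p_2$ are in cyclic order, the first path goes around the circle once
and the second twice. In reverse order the roles are exchanged, and if two of
the angles coincide the paths cancel. So $\delta\beta=c\cdot\nu(v_2)$.

Now let $\xi=\sum_v\xi_v\,v$ be a $\cV$-valued cocycle of even degree $d$. For a
function $\gamma$ of chains of vertices, define
\[
 (\xi\cup\gamma)(\Gamma_0\to\dots\to\Gamma_{d+q})
 =\sum_{v_d}\xi_{v_d}(\Gamma_0\to\dots\to\Gamma_d)\,
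 \gamma(v_d\to\dots\to v_{d+q}).
\]
The Leibniz rule gives $\delta(\xi\cup\gamma)=\xi\cup\delta\gamma$. Hence
$\xi\cup\alpha$ and $\xi\cup\beta$ solve \eqref{eq:zigzag} with
$\xi'=\xi\cup c$, where the scalar $c$ is understood to multiply the last vertex
of the chain. Iterating, $S^k[\xi]=[\xi\cup c^k]$. If $\xi$ is $\iota$ of a
cocycle representing $\zeta$, then $\sigma(\xi\cup c^k)$ is the cup product of
that cocycle with the one in Theorem~\ref{thm:igusa}.
\end{proof}

\section{Recursion for the cup product}

We collect the weights in a power series and set
\[
 F(x)=\sum_{m\ge0}f_mx^{2m+1},\qquad \theta=x\frac{d}{dx},\qquad
 U_0=\int_0^xx^2F'\,dx,\qquad IU=\int_0^xUFF'\,dx .
\]
For $k\geq1$ let $D_k$ be the derivation of $\QQ[f]$ determined by
\begin{equation}\label{eq:D}
 \sum_m (D_kf_m)\,x^{2m+3}=x^2D_kF=(-2)^{-k-1}\,\theta I^kU_0 .
\end{equation}
The right side is odd and divisible by $x^{2k+3}$, so this is consistent with
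$f_0=1$.

\begin{thm}\label{thm:flow}
The cochain $Z$ is a cocycle, and $\kt_k\cup[Z]=D_k[Z]$ for all $k\ge1$.
\end{thm}

For the proof we allow one vertex to have a different weight. Let
$U=\sum_{n\geq3}u_nx^n$. Define a graph cochain with values in $\cA$ by
\[
 Z_\cA(U)(\Gamma)=\sum_v\ \sum_{p\text{ an angle at }v}
 \pm\,u_{|v|}\prod_{w\ne v}f(w)\cdot p .
\]
In a nonzero term every $w\neq v$ has odd valence. The sign is $+$ if the
orientation of $\Gamma$ is the product of the words of these vertices and the
word of $v$ starting just after $p$. Define $Z_\cH(U)$ in the same way, summing
over half-edges $h$ at $v$ and using the word of $v$ which starts with $h$. If
$U$ is an odd series, no starting point is needed, and replacing the inner sum
by the single term $\pm u_{|v|}\prod_{w\ne v}f(w)\cdot v$ defines $Z_\cV(U)$.

For odd $U$ and even $Y$ we have
\begin{equation}\label{eq:easy}
 \varepsilon Z_\cA(U)=Z_\cV(\theta U),\qquad
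 \nu Z_\cV(U)=Z_\cH(U),\qquad
 \partial Z_\cH(Y)=-2Z_\cA(Y).
\end{equation}
The first two are immediate. For the third, an angle at a vertex of even valence
receives $-1$ from the half-edge after it. It also receives $-1$ from the
half-edge before it, since that word is rotated by one step.

\begin{lem}\label{lem:key}
We have $\delta Z=0$ and, for odd $U$ and even $Y$,
\[
 \delta Z_\cA(U)=-Z_\cA(UF),\qquad \delta Z_\cH(Y)=-Z_\cH(Y\,\theta F).
\]
\end{lem}

\begin{proof}
Consider the splittings of a vertex $w$ into two vertices of odd valence. These
exist only if $|w|$ is even. Rotating a splitting by one step preserves the two
weights and reverses the sign, because it negates the word of $w$. So these
terms add up to zero. This proves $\delta Z=0$. It also disposes of all terms in
the other two coboundaries in which the special vertex is not an end of the new
edge.

In the remaining terms a vertex $v$ is split as in \eqref{eq:sign}. The special
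vertex $v'$ has some valence $n$, and $v''$ has some valence $2m+3$. Thus
$|B|=2m+2$ and $|v|=n+2m+1$. We fix $n$ and $m$ and add up the signs.

For $Z_\cA(U)$ the number $n$ is odd. Fix an angle $p$ at $v$, and list the
half-edges at $v$ starting just after $p$. A splitting together with an angle at
$v'$ that maps to $p$ is the same as a factorization $LBR$ of this list. The
word of $v'$ starting after that angle is $(v'Le'R)$. So by \eqref{eq:sign} the
signs add up to
\[
 \sum_{i=1}^n(-1)^i=-1 .
\]
The total weight at $p$ is $-\sum u_nf_m$, the coefficient of $x^{|v|}$ in
$-UF$.

For $Z_\cH(Y)$ the number $n$ is even and $|v|$ is odd. Fix a half-edge $h$ at
$v$. If $h$ is not in $B$, it comes from the half-edge $h$ at $v'$. These terms
correspond to factorizations $LBR$, with $L$ nonempty, of the list starting with
$h$. If $h$ is in $B$, it comes from $e'$. There are $2m+2$ such choices of $B$.
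Each has $i=1$, and the word of $v$ does not depend on its starting point. So
the signs add up to
\[
 \sum_{i=2}^n(-1)^i-(2m+2)=-(2m+1).
\]
Since $\theta F=\sum(2m+1)f_mx^{2m+1}$, this is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $U$ be odd. By \eqref{eq:easy} and Lemma~\ref{lem:key}, the cochains
$\alpha=Z_\cA(U)$ and $\beta=\frac12Z_\cH(UF)$ solve \eqref{eq:zigzag} with
$\xi=Z_\cV(\theta U)$ and $\xi'=-\frac12Z_\cV(UF\,\theta F)$. Since
$UF\,\theta F=\theta IU$, this says that
\[
 S\,[Z_\cV(\theta U)]=-\tfrac12\,[Z_\cV(\theta IU)].
\]
We have $\theta U_0=\sum(2m+1)f_mx^{2m+3}$, so
$\iota Z=-\frac12Z_\cV(\theta U_0)$. Lemma~\ref{lem:gysin} and \eqref{eq:D} now
give
\[
 \kt_k\cup[Z]=(-2)^{-k-1}\,[\sigma Z_\cV(\theta I^kU_0)]=[\sigma Z_\cV(x^2D_kF)].
\]
The last cochain is the sum over $v$ of $D_kf(v)\prod_{w\ne v}f(w)$, which is
$D_kZ$.
\end{proof}

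\section{Closed formula}

The definition of $I$ suggests using $y=F(x)$ as the variable. Let $x=G(y)$ be
the inverse series, and write
\[
 G(y)^2=\sum_{n\ge0}g_n\,y^{2n+2}.
\]
In the new variable,
\begin{equation}\label{eq:y}
 U_0=\int_0^yG^2\,dy,\qquad IU=\int_0^yU\,y\,dy,\qquad
 I^ky^N=\frac{y^{N+2k}}{(N+2)(N+4)\cdots(N+2k)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Applying $D_k$ to the coefficients in $F(G(y))=y$ gives
$D_kG=-(D_kF)/F'$, where the right side is evaluated at $x=G(y)$. Therefore, by
\eqref{eq:D} and \eqref{eq:y},
\[
 D_k(G^2)=-\frac{2x\,D_kF}{F'}=(-2)^{-k}\frac{d}{dy}I^kU_0
 =(-2)^{-k}\sum_{n\geq0}\frac{(2n+1)!!}{(2n+2k+1)!!}\,g_n\,y^{2n+2k+2}.
\]
In other words, the series $E(z)=\sum_{n\geq0}(-2)^n(2n+1)!!\,g_nz^n$ satisfies
\[
 D_kE=z^kE .
\]
By Lagrange inversion, $(n+1)g_n$ is the coefficient of $x^{2n}$ in
$(1+f_1x^2+f_2x^4+\cdots)^{-2n-2}$. Expanding by the binomial theorem shows that
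$E(z)$ is the right side of \eqref{eq:tau}. So $\log E=\sum\tau_jz^j$, and
$D_k\tau_j=\delta_{jk}$.

By \eqref{eq:tau}, $\tau_k$ is $a_kf_k$ plus a polynomial in $f_1,\dots,f_{k-1}$
without constant term. Hence $\QQ[f]=\QQ[\tau_1,\tau_2,\dots]$ and
$D_k=\partial/\partial\tau_k$. Theorem~\ref{thm:flow} now reads
$\partial[Z]/\partial\tau_k=\kt_k\cup[Z]$. At $\tau=0$ we have $f=0$ and
$[Z]=[W_\emptyset^*]=1$. Taylor's formula gives
$[Z]=\exp\sum\tau_k\kt_k$.
\end{proof}

Write $\tau^\mu=\prod\tau_{\mu_i}$ and $D_\lambda=\prod D_{\lambda_i}$.

\begin{cor}\label{cor:ab}
The relations \eqref{eq:ab} hold, with
\[
 a_\lambda^\mu=\text{the coefficient of $f^\lambda$ in }\frac{\tau^\mu}{\Sym(\mu)},
 \qquad b_\lambda^\mu=(D_\lambda f^\mu)\big|_{f=0}.
\]
\end{cor}

\begin{proof}
For the first formula, expand the exponential in Theorem~\ref{thm:B}. For the
second, apply $D_\lambda$ to both sides of that theorem and set $f=0$.
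\end{proof}

The sum of products rule of \cite{I2} is the Leibniz rule for
$D_\lambda(f_{\mu_1}\cdots f_{\mu_s})$. It expresses $b_\lambda^\mu$ as the sum,
over all ways to distribute the parts of $\lambda$ into partitions
$\lambda(1),\dots,\lambda(s)$ of $\mu_1,\dots,\mu_s$, of
$\prod_ib_{\lambda(i)}^{\mu_i}$. Next we recover \cite[Theorem 7.2]{IK}.

\begin{cor}\label{cor:two}
We have $[W_k^*]=a_k\kt_k$. For $j,k\ge1$ and $n=j+k$,
\[
 \Sym(j,k)\,[W_{j,k}^*]=a_ja_k\,(\kt_j\kt_k-\kt_n)-(2n+3)\,a_n\kt_n,
 \qquad b_{j,k}^n=\frac{2n+3}{a_ja_k}+\frac1{a_n}.
\]
\end{cor}

\begin{proof}
Take the logarithm of \eqref{eq:tau}. The linear part of $\tau_k$ is $a_kf_k$,
and the coefficient of $f_jf_k$ in $\tau_n$ is
$-\bigl((2n+3)a_n+a_ja_k\bigr)/\Sym(j,k)$. This gives the two expansions, and
solving for $\kt_j\kt_k$ gives $b^n_{j,k}$.
\end{proof}

\begin{eg}
Put $f_1=s$ and $f_2=f_3=\dots=0$. Then
\[
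 E=1+12sz+420s^2z^2+25200s^3z^3+\cdots,
\]
so $\tau_1=12s$, $\tau_2=348s^2$ and $\tau_3=20736s^3$. The coefficient of $s^3$
in Theorem~\ref{thm:B} is
\[
 [W_{111}^*]=288\,\kt_1^3+4176\,\kt_1\kt_2+20736\,\kt_3,
\]
as predicted in \cite{AC} (where the even classes have the opposite sign) and
proved in \cite[Corollary 5.9]{IK}.
\end{eg}

\begin{rem}
Parts equal to $0$, as in \cite[\S2]{IK}, need no separate treatment. By
definition, $W^*_{\lambda0^m}$ is $W_\lambda^*$ multiplied by the number of ways
to choose $m$ trivalent vertices. If $\lambda$ has $r$ parts with sum $n$,
Euler's formula shows that this number is $\binom{-2\kt_0-2n-r}{m}$, where
$\kt_0$ is the Euler characteristic.
\end{rem}

\section{Increasing trees}

We now show that the sum over trees in Theorem~\ref{thm:A} is the operator $I^k$
written out in the variable $x$.

Suppose that a tree has an odd number of vertices, each carrying a variable.
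Removing an edge leaves one odd and one even component. Give the edge the
variable of its endpoint in the odd component, and let the \emph{weight} of the
tree be the product over its edges. For an increasing tree on $0,\dots,2k$ with
variables $n_0,\dots,n_{2k}$, the weight is $\prod n_j^{d_j(T)}$.

More generally, take an increasing tree on $0,\dots,j$ and attach $\ell$
labelled extra leaves to its vertices, where $j+\ell$ is even. Give the extra
leaves the variable $1$. Let $\phi_j(t)$ be the sum, over all such trees and all
$\ell$, of the weight times $t^\ell/\ell!$. Thus $\phi_0=\cosh t$ and
$\phi_{2k}(0)=\Tt_k$.

\begin{lem}\label{lem:phi}
For $j\geq1$ we have
$\phi_j=N_{j-1}\sinh t\cdot\phi_{j-1}+n_j\cosh t\cdot\phi_{j-1}'$.
\end{lem}

\begin{proof}
Consider the branch consisting of $j$ and its extra leaves. If it has an odd
number of extra leaves, the edge to its parent $i$ has weight $n_i$, and deleting
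the branch changes no other weight. Summing over $i<j$ gives the first term. If
it has an even number, that edge has weight $n_j$, and replacing the branch by
one new extra leaf changes no other weight. This gives the second term.
\end{proof}

Applying the lemma twice gives the recursion of \cite[Theorem 9.3]{IK}: if
$j=2k$, then
\[
 \phi_{j+2}=N_j\bigl(N_{j+2}\sinh^2t+n_{j+2}\bigr)\phi_j
 +N_{j+1}(n_{j+1}+n_{j+2})\sinh t\cosh t\;\phi_j'
 +n_{j+1}n_{j+2}\cosh^2t\;\phi_j''.
\]
We also need one special value, which appears in \cite[\S\S6, 8]{IK}.

\begin{lem}\label{lem:special}
$\Tt_k(N,1,\dots,1)=(2k-1)!!\,(N+1)(N+3)\cdots(N+2k-1)$.
\end{lem}

\begin{proof}
Each tree is counted with a factor $N$ for every branch of even size at the
root. There are $(m-1)!$ increasing trees on a given set of $m$ vertices. By the
exponential formula, the left side is the coefficient of $s^{2k}/(2k)!$ in
\[
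 \exp\Bigl(\sum_{m\text{ odd}}\frac{s^m}m+N\sum_{m\text{ even}}\frac{s^m}m\Bigr)
 =(1+s)(1-s^2)^{-(N+1)/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a series $U=\sum_{n\geq1}u_nx^n$, put
\[
 \Phi_j(x,t)=\sum_{n_0,m_1,\dots,m_j}u_{n_0}f_{m_1}\cdots f_{m_j}\,
 \frac{\phi_j(t)}{N_1\cdots N_j}\,x^{N_j},
\]
where $n_i=2m_i+1$ for $i\geq1$. Then $\Phi_0=U\cosh t$, and
Lemma~\ref{lem:phi} gives
\[
 \theta\Phi_j=F\sinh t\cdot\theta\Phi_{j-1}
 +\theta F\cosh t\cdot\partial_t\Phi_{j-1}.
\]
Divide by $\theta F=xF'$ and use the variable $y=F(x)$. The result is
\[
 \partial_y\Phi_j=y\sinh t\cdot\partial_y\Phi_{j-1}
 +\cosh t\cdot\partial_t\Phi_{j-1},\qquad \Phi_j\big|_{y=0}=0 .
\]
These equations determine $\Phi_j$, and $F$ does not occur in them. So
$\Phi_{2k}$, as a series in $y$, depends only on $U$ as a series in $y$, and we
may compute it as if $F$ were the identity. For $U=y^N$,
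Lemma~\ref{lem:special} and \eqref{eq:y} give
\[
 \Phi_{2k}\big|_{t=0}=\frac{\Tt_k(N,1,\dots,1)}{(N+1)(N+2)\cdots(N+2k)}\,y^{N+2k}
 =(2k-1)!!\;I^ky^N .
\]
By linearity, $\Phi_{2k}|_{t=0}=(2k-1)!!\,I^kU$ for every $U$.

Now take $U=U_0=\sum\frac{2m+1}{2m+3}f_mx^{2m+3}$ and apply $\theta$, which
cancels the denominator $N_{2k}$. Comparing the coefficient of $x^{2n+3}$ with
\eqref{eq:D}, we get
\[
 D_kf_n=\sum_{m_0+\dots+m_{2k}=n-k}f_{m_0}\cdots f_{m_{2k}}\,
 \frac{(2m_0+1)\,Q_k(2m_0+3,2m_1+1,\dots,2m_{2k}+1)}
      {(2m_0+3)\,(-2)^{k+1}(2k-1)!!}.
\]
Apply $D_\lambda$ and set $f=0$. By Corollary~\ref{cor:ab}, the left side
becomes $b^n_{\lambda,k}$ and $f_{m_0}\cdots f_{m_{2k}}=f^\mu$ becomes
$b_\lambda^\mu$.
\end{proof}

\section{Cyclic shuffles}

In \cite[\S5]{IK} the number $Q_k$ is first defined without trees. Let
$n_0,\dots,n_{2k}$ be positive odd integers. Start with a block of $n_0$ letters.
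For $j=1,\dots,2k$, insert a block of $n_j$ new letters immediately after one of
the letters already present. The $N_0N_1\cdots N_{2k-1}$ resulting words are the
\emph{cyclic shuffles}. Regard each as a permutation of the word in which the
blocks stand side by side in order. Select one letter from each block, and
multiply the sign of the shuffle by the sign of the induced permutation of the
selected letters. Let $T_k$ be the sum of these products over all shuffles and
all selections. The original definition is $Q_k=T_k/(N_0\cdots N_{2k-1})$. It
agrees with ours by the following statement, which is \cite[Theorem 8.4]{IK}.

\begin{prop}
$T_k=n_0\Tt_k$.
\end{prop}

\begin{proof}
A shuffle is given by an increasing tree $T$ together with numbers $p_c$, for
$1\le c\le2k$: block $c$ is inserted after the $p_c$th letter of its parent
block. Let $q_i$ be the position of the selected letter in block $i$, and let
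$s_i$ be the size of the subtree consisting of $i$ and its descendants. The
blocks of such a subtree fill an interval of the word.

We count the inversions between two blocks $i<j$. If $i$ is not an ancestor of
$j$, their intervals are disjoint. Then either there are no inversions, or there
are $n_in_j$ in the shuffle and one in the selection. So the pair contributes
the sign $+1$. If $j$ lies in the subtree of a child $c$ of $i$, there are
$(n_i-p_c)n_j$ inversions in the shuffle, and there is one in the selection
exactly when $q_i>p_c$. So the pair contributes $\eta(p_c,q_i)$, where
\[
 \eta(p,q)=\begin{cases}(-1)^{p}&\text{if }p<q,\\
 (-1)^{p+1}&\text{if }p\geq q.\end{cases}
\]
The total sign is therefore the product of $\eta(p_c,q_i)^{s_c}$ over all edges
from a parent $i$ to a child $c$.

Since $n_i$ is odd, $\sum_{p=1}^{n_i}\eta(p,q)=(-1)^{q+1}$. So summing over $p_c$
gives $n_i$ if $s_c$ is even, and $(-1)^{q_i+1}$ if $s_c$ is odd. Summing next
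over $q_i$ gives a further factor $n_i$ if $i$ has an even number of children
with $s_c$ odd, and $1$ otherwise. The former happens exactly when $s_i$ is odd.
For $i\neq0$ this means that the component of $T-\{i\}$ containing the root is
even, and for $i=0$ it always holds. Hence $T$ contributes
$n_0\prod_in_i^{d_i(T)}$.
\end{proof}

\subsection*{Summary of the computation}

To expand $[W_\lambda^*]$, keep only the variables $f_i$ for which $i$ is a part
of $\lambda$. Take the logarithm of the right side of \eqref{eq:tau} to get the
$\tau_k$, and read off the coefficient of $f^\lambda$ in $\exp\sum\tau_k\kt_k$.
To expand $\kt_\lambda$ instead, compute the derivations $D_k$ from
\eqref{eq:D}, at the cost of one integration for each $k$, and evaluate
$D_\lambda f^\mu$ at $f=0$.

\begin{thebibliography}{99}

\bibitem{AT} L. Amorim, J. Tu, \emph{Tensor product of cyclic
$A_\infty$-algebras and their Kontsevich classes}, Trans. Amer. Math. Soc. 371
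(2019) 1029--1061.

\bibitem{AC} E. Arbarello, M. Cornalba, \emph{Combinatorial and
algebro-geometric cohomology classes on the moduli spaces of curves}, J.
Algebraic Geom. 5 (1996) 705--749.

\bibitem{CV} J. Conant, K. Vogtmann, \emph{On a theorem of Kontsevich}, Algebr.
Geom. Topol. 3 (2003) 1167--1224.

\bibitem{I1} K. Igusa, \emph{Combinatorial Miller--Morita--Mumford classes and
Witten cycles}, Algebr. Geom. Topol. 4 (2004) 473--520.

\bibitem{I2} K. Igusa, \emph{Graph cohomology and Kontsevich cycles}, Topology
43 (2004) 1469--1510; arXiv:math/0303157.

\bibitem{IK} K. Igusa, M. Kleber, \emph{Increasing trees and Kontsevich cycles},
Geom. Topol. 8 (2004) 969--1012.

\bibitem{K1} M. Kontsevich, \emph{Intersection theory on the moduli space of
curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992) 1--23.

\bibitem{K2} M. Kontsevich, \emph{Feynman diagrams and low-dimensional
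topology}, First European Congress of Mathematics, Vol.~II, Birkh\"auser (1994)
97--121.

\bibitem{LV} A. Lazarev, A. A. Voronov, \emph{Graph homology: Koszul and Verdier
duality}, Adv. Math. 218 (2008) 1878--1894.

\bibitem{L} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math. Wiss. 301,
Springer (1992).

\bibitem{Mi} E. Y. Miller, \emph{The homology of the mapping class group}, J.
Differential Geom. 24 (1986) 1--14.

\bibitem{M1} G. Mondello, \emph{Combinatorial classes on
$\overline{\mathcal M}_{g,n}$ are tautological}, Int. Math. Res. Not. (2004)
2329--2390; arXiv:math/0303207.

\bibitem{M2} G. Mondello, \emph{Riemann surfaces, ribbon graphs and
combinatorial classes}, arXiv:0705.1792.

\end{thebibliography}

\end{document}
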